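# Periodic matrix Schrödinger operators whose spectral edges are attained on hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $L_2(\mathbb R^d;\mathbb C^N)$, $d\ge2$, we study the operator $\mathcal H=-\Delta+V(x)$ with a periodic Hermitian matrix potential. For $N=1$, the bottom of the spectrum is attained at a single quasimomentum. For $N=1$ and $d=2$, every spectral edge is attained at finitely many quasimomenta (Filonov and Kachkovskiy). It is shown that neither statement extends to matrix potentials, even to real trigonometric polynomials. Every Fermi surface of a scalar Schrödinger operator with a smooth periodic potential is realized as the set where a spectral edge of a matrix operator is attained. In every dimension $d\ge2$, the bottom of the spectrum can be attained on a closed analytic hypersurface. For $d=2$, a Fermi curve can be realized at the bottom of the spectrum if and only if its energy is below the mean value of the scalar potential.

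## Introduction

**0.1. Spectral edges of periodic operators.** Many properties of a periodic medium are governed by the behavior of its dispersion relation near the edges of the spectrum. Examples are effective masses, homogenization, Liouville theorems and impurity levels; see [BSu, Ku, KuP].

Let $\Gamma\subset\mathbb R^d$ be a lattice, and let $\widetilde\Gamma$ be the dual lattice. In $L_2(\mathbb R^d;\mathbb C^N)$, consider the operator
$$\mathcal H=-\Delta+V(x),\tag{0.1}$$
where $V$ is a bounded $\Gamma$-periodic Hermitian $(N\times N)$-matrix-valued function. Its spectrum is the union of the ranges of the band functions $\Lambda_1(k)\le\Lambda_2(k)\le\dots$, $k\in\mathbb T^d=\mathbb R^d/\widetilde\Gamma$. The set
$$\mathcal F(\mathcal H,\lambda)=\{k\in\mathbb T^d:\ \Lambda_j(k)=\lambda\ \text{for some } j\}$$
is the Fermi surface at the energy $\lambda$. If $\lambda$ is a spectral edge, then the usual threshold analysis starts from the assumption that this set is finite. *Is this assumption always satisfied for operators of the form* (0.1)?

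**0.2. Scalar operators.** For $N=1$, all known results point to an affirmative answer. The bottom of the spectrum is attained only at $k=0$, and this minimum is non-degenerate (W. Kirsch and B. Simon [KiS]). For $d=2$, N. Filonov and I. Kachkovskiy [FK] proved that every band edge is attained on a finite set, for every potential. Their theorem also allows a magnetic potential and a variable metric. For generic potentials in any dimension, each gap edge belongs to a single band (F. Klopp and J. Ralston [KlR]) and is attained at finitely many non-degenerate extrema (Z. Tao and M. Yang [TY]).

Degenerate edges are known for other classes of operators. A magnetic potential can make the Hessian degenerate at the bottom of the spectrum [Sh]. Non-isolated extrema occur for a discrete operator on $\mathbb Z^2$ [FK, §7] and for quantum graphs [BeK]. For $d\ge3$, a non-Lipschitz metric can produce a flat band [F].

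**0.3. Matrix potentials.** For $N>1$, assumptions on the structure of the edge underlie the homogenization of systems with large potentials [ACPSV] and the study of Lifshitz tails for matrix Anderson models [BoN].

The same question arises in the physics of cold atoms, where a degenerate edge is the goal. The lowest band of the Rashba Hamiltonian attains its minimum on a circle, due to a first order term with non-commuting coefficients. An atom with $N$ internal states in the field of finitely many commensurate laser beams has no such term. It is described by (0.1) with a trigonometric polynomial $V$. In the known schemes, the Rashba Hamiltonian appears in the limit of infinite coupling, and at finite coupling the energy along the ring is modulated [CJS, GJÖS].

To our knowledge, the question of Sec. 0.1 has remained open for matrix potentials, even for $d=2$ and even at the bottom of the spectrum.

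**0.4. Main results.** We answer this question in the negative, for every $d\ge2$ and every lattice. Let $h=-\Delta+U$ be a scalar operator with a smooth real $\Gamma$-periodic potential, and let $\overline U$ be the mean value of $U$.

1. *Every Fermi surface is a spectral edge* (Theorem 5.1). For each $\lambda\in\operatorname{spec}h$, there is a smooth real symmetric $\Gamma$-periodic potential $V$ such that $0$ is the right endpoint of a spectral gap of $\mathcal H$ and
$$\mathcal F(\mathcal H,0)=\mathcal F(h,\lambda).$$
If $U$ is a trigonometric polynomial, then $V$ can be taken to be one too.

2. *The bottom of the spectrum can be attained on a hypersurface* (Theorem 5.2 and Corollary 5.3). There is a real symmetric trigonometric polynomial $V$ such that $\mathcal H\ge0$ and
$$C^{-1}\operatorname{dist}(k,\Sigma)^2\le\Lambda_1(k)\le C\operatorname{dist}(k,\Sigma)^2,$$
where $\Sigma$ is a closed strictly convex analytic hypersurface.

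3. *A criterion in the plane* (Theorem 5.4). Let $d=2$, and let $\mathcal F(h,\lambda)$ be infinite. This set is the set of minima of the first band function of some operator (0.1) if and only if $\lambda<\overline U$. In particular, the Rashba circle $|k|=\mathrm{const}$ cannot occur at the bottom of the spectrum for any $N$, although it does occur at the edge of an internal gap.

For the operator in item 2, the integrated density of states is of order $E^{1/2}$ near zero, every attractive impurity creates infinitely many bound states, and there is no finite effective system of the usual form (Theorem 5.5).

The scalar problem for $d\ge3$ is not settled here, and we do not try to minimize $N$.

**0.5. Method.** We write the equation $h\varphi=\lambda\varphi$ as a first order system for $\varphi$ and its derivatives up to order two. The quadratic form of $\mathcal H$ is built as a quadratic expression in the residuals of this system, so that it vanishes to second order on solutions. The difficulty is to give this form the shape (0.1), with no first order terms, while keeping a gap below zero.

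We use several known ideas. Identity (1.1) is the formula for the Witten Laplacian on one-forms [W], which also underlies the multidimensional Darboux transformation [ABI]. Lemma 2.1 is an explicit periodic version of the Narasimhan–Ramanan construction [NR]. Lemma 4.3 uses the shift of the spectrum by small scatterers, as in [CM]. The proof of Theorem 5.4 uses the asymptotics of complex Fermi curves at infinity; cf. [Kr, FK].

**0.6. Plan of the paper.** In Sec. 1, we introduce an auxiliary operator $\mathcal B$ that depends on a periodic function $f$. The operator $\mathcal H$ is constructed in Sec. 2, and its band functions are estimated in Sec. 3. The function $f$ is chosen in Sec. 4. The main theorems are stated and proved in Sec. 5.

**0.7. Notation.** Let $\Omega$ be the parallelepiped spanned by a basis of $\Gamma$, and let $b^1,\dots,b^d$ be the dual basis of $\widetilde\Gamma$. Thus the functions $e^{i\langle b^l,x\rangle}$ are $\Gamma$-periodic. The symbol $\langle\cdot,\cdot\rangle$ denotes the standard inner product of vectors or matrices. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\Omega)$. A bar over a periodic function denotes its mean value, $M^{\mathrm t}$ is the transpose of a matrix $M$, and $f''$ is the Hessian of $f$. We put $D=-i\nabla$.

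Throughout, $\mathcal R$ denotes one of two algebras: all real smooth $\Gamma$-periodic functions, or all real $\Gamma$-periodic trigonometric polynomials. For $g\in\mathcal R$, let $|g|_W$ be the sum of the moduli of its Fourier coefficients.

## 1. The operators $h$ and $\mathcal B$

**1.1. The Floquet–Bloch decomposition.** For $k\in\mathbb T^d$, let $H^s_k$ be the space of functions $u\in H^s_{\rm loc}(\mathbb R^d)$ such that $u(x+a)=e^{i\langle k,a\rangle}u(x)$ for $a\in\Gamma$. The functions may be vector- or matrix-valued. We put $\|u\|_1^2=\|\nabla u\|^2+\|u\|^2$ and denote the dual norm on $H^{-1}_k$ by $\|\cdot\|_{-1}$. Integration by parts over $\Omega$ produces no boundary terms for such functions. *All constants below are independent of $k$.*

An operator $\mathcal H$ of the form (0.1) is unitarily equivalent to the direct integral of the operators $\mathcal H(k)$ generated in $L_2(\Omega)$ by the forms
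$$\|\nabla\Psi\|^2+(V\Psi,\Psi),\qquad \Psi\in H^1_k .$$
The eigenvalues $\Lambda_j(k)$ of $\mathcal H(k)$ are continuous in $k$, and their ranges make up $\operatorname{spec}\mathcal H$; see [Ku].

Let $U\in\mathcal R$ and $h=-\Delta+U$. We denote the band functions of $h$ by $E_l(k)$ and write $U_j=\partial_jU$. In Secs. 1–3 we work at the energy $\lambda=0$.

**1.2. Factorization.** Fix $f\in\mathcal R$ and put
$$A_i=\partial_i+(\partial_if),\qquad A_i^*=-\partial_i+(\partial_if),\qquad w=U+\Delta f-|\nabla f|^2 .$$
For a scalar function $z$ and a vector-valued function $a=(a_1,\dots,a_d)$, denote
$$Az=(A_iz)_i,\qquad A^*a=\sum_iA_i^*a_i,\qquad \mathcal Ca=(A_ia_l-A_la_i)_{i<l}.$$
We have $h=A^*A+w$, $[A_i,A_l]=0$ and $[A_i,A_l^*]=2\partial_i\partial_lf$. Hence $\mathcal CA=0$, and
$$\|\mathcal Ca\|^2=\sum_{i,l}\|A_ia_l\|^2-\sum_{i,l}(A_ia_l,A_la_i)=\sum_{i,l}\|A_ia_l\|^2-\|A^*a\|^2+2(f''a,a).$$
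Therefore,
$$\|A^*a\|^2+\|\mathcal Ca\|^2+(wa,a)=\|\nabla a\|^2+((U+2f'')a,a),\qquad a\in H^1_k.\tag{1.1}$$

**1.3. The operator $\mathcal B$.** Let $\mathbb S$ be the space of complex symmetric $(d\times d)$-matrices with zero trace. Let $\Pi$ be the orthogonal projection of $\mathbb C^{d\times d}$ onto $\mathbb S$. The complementary projection is
$$\Pi^\perp t=\tfrac12(t-t^{\mathrm t})+d^{-1}(\operatorname{tr}t)I .$$
The matrix $f''$ acts on $\mathbb C^{d\times d}$ by left multiplication. In $L_2(\mathbb R^d;\mathbb S)$, consider the operator
$$\mathcal B^\circ=-\Delta+U+2\Pi f''\Pi .\tag{1.2}$$

**Condition 1.1.** The point $0$ does not belong to $\operatorname{spec}\mathcal B^\circ$.

We assume this condition until the end of Sec. 3. In $L_2(\mathbb R^d;\mathbb C^{d\times d})$, consider the operator
$$\mathcal B=-\Delta+U+2f''+\sigma\Pi^\perp,\qquad\sigma>0 .$$
Write it in block form with respect to $\mathbb S\oplus\mathbb S^\perp$. The off-diagonal blocks are bounded and independent of $\sigma$, and the second diagonal block is at least $\sigma-C$. So the Schur complement of the second block is $\mathcal B^\circ+O(\sigma^{-1})$. We fix $\sigma$ so large that
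$$\beta:=\operatorname{dist}(0,\operatorname{spec}\mathcal B)>0,$$
and that $\mathcal B$ is positive definite if $\mathcal B^\circ$ is.

Let $\mathfrak b$ be the form of $\mathcal B(k)$, and let $\mathfrak N(k)$ be the negative spectral subspace of $\mathcal B(k)$. By continuity of the band functions, $m:=\dim\mathfrak N(k)$ does not depend on $k$. If $\mathcal B^\circ$ is positive definite, then $m=0$.

## 2. Construction of the operator $\mathcal H$

**2.1. The first order system.** We consider the following independent unknowns in $H^1_k$: a scalar function $\varphi$, a vector $p=(p_1,\dots,p_d)$, and a $(d\times d)$-matrix $t=(t_{ij})$ with columns $t_j$. Put $v=(\varphi,p)$. Introduce the residuals
$$\rho^0=\nabla\varphi-p,\qquad \rho^1=\operatorname{div}p-U\varphi,\qquad \rho^2_{ij}=\partial_ip_j-\partial_jp_i,\qquad r_{ij}=t_{ij}-A_ip_j .$$
We write $\rho=(\rho^0,\rho^1,\rho^2)$ and $\|\rho\|^2=\|\rho^0\|^2+\|\rho^1\|^2+\sum_{i<j}\|\rho^2_{ij}\|^2$. Direct calculation gives
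$$-h\varphi=\operatorname{div}\rho^0+\rho^1,\qquad -(hp_j+U_j\varphi)=\sum_i\partial_i\rho^2_{ij}+\partial_j\rho^1+U\rho^0_j.\tag{2.1}$$
We abbreviate these relations as
$$\Delta v=(U\varphi,\ Up+\varphi\nabla U)+\mathcal L\rho,\tag{2.2}$$
where $\mathcal L$ is the first order operator on the right-hand sides of (2.1). Integration by parts shows that
$$\|\nabla p\|^2=\|\operatorname{div}p\|^2+\sum_{i<j}\|\rho^2_{ij}\|^2.\tag{2.3}$$

We also need the matrix
$$\chi:=\Pi^\perp\big(t-(\nabla f)p^{\mathrm t}\big)-d^{-1}U\varphi I=\Pi^\perp r+\tfrac12\rho^2+d^{-1}\rho^1I.\tag{2.4}$$
The first expression contains no derivatives of the unknowns, and the second is a combination of residuals.

**2.2. The form $\mathfrak q$.** Let $r_j=t_j-Ap_j$ be the columns of $r$. Put
$$\mathfrak q[t,v]=\sum_{j=1}^d\Big(\|A^*t_j+wp_j+U_j\varphi\|^2+\|\mathcal Ct_j\|^2+(wr_j,r_j)-2\operatorname{Re}(r_j,U_j\rho^0)\Big)+\sigma\|\chi\|^2.\tag{2.5}$$

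For two quadratic forms in a collection of unknowns $\Psi$, we use the sign $\equiv$ if their difference is $(W\Psi,\Psi)$, where $W$ is a symmetric matrix with entries in $\mathcal R$ that does not depend on $k$.

By (1.1), the part of (2.5) that is quadratic in $t$ equals $\mathfrak b[t]$. Apart from those in $\sigma\|\chi\|^2$, the terms containing both $t$ and $v$ are
$$2\operatorname{Re}\sum_j\big(t_j,\ A(wp_j+U_j\varphi)-wAp_j-U_j\rho^0\big)=2\operatorname{Re}\sum_j\big(t_j,\ p_j\nabla w+(\nabla U_j+U_j\nabla f)\varphi+U_jp\big).$$
All derivatives of the unknowns have cancelled here. In the part that is quadratic in $v$, the terms with two derivatives are
$$\sum_i(G\partial_iv,\partial_iv),\qquad G=\begin{pmatrix}0&(\nabla U)^{\mathrm t}\\ \nabla U&wI\end{pmatrix}.$$
By (2.3), the terms with two derivatives in $\|\rho\|^2$ add up to $\|\nabla v\|^2$.

In both forms, the terms with one derivative can be written as $2\operatorname{Re}\sum_i(K_iv,\partial_iv)$, where the $K_i$ are matrices over $\mathcal R$. For symmetric $K_i$ such a term is $\equiv0$, by integration by parts. Consequently, for each $\tau>0$,
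$$\mathfrak q+\tau\|\rho\|^2\equiv\|\nabla t\|^2+\sum_i\big((\tau I+G)\partial_iv,\partial_iv\big)+2\operatorname{Re}\sum_i(K_iv,\partial_iv)\tag{2.6}$$
with *antisymmetric* matrices $K_i$ over $\mathcal R$. These matrices depend on $\tau$, but $G$ does not.

**2.3. The matrix $F$.** We shall remove $G$ and $K_i$ from (2.6) by adding new components. It is essential that the constant $c$ in the next lemma does not depend on the $K_i$.

**Lemma 2.1.** *Let $G$ be a symmetric $(n\times n)$-matrix over $\mathcal R$. There is $c>0$ with the following property. For any antisymmetric $(n\times n)$-matrices $K_1,\dots,K_d$ over $\mathcal R$, there is an $(M\times n)$-matrix $F$ over $\mathcal R$, for some $M$, such that*
$$F^{\mathrm t}F=cI+G,\qquad \tfrac12\big(F^{\mathrm t}\partial_iF-(\partial_iF)^{\mathrm t}F\big)=K_i,\quad i=1,\dots,d.\tag{2.7}$$

*Proof.* We assemble $F$ from blocks of rows. Both left-hand sides in (2.7) are sums of the contributions of the blocks. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$.

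For $a<b$, write $(K_i)_{ab}=\sum_l\gamma^l_{ab}b^l_i$ with $\gamma^l_{ab}\in\mathcal R$. For each $a<b$, each $l$ and each sign, take the two-row block
$$\Big(1\pm\frac{\gamma^l_{ab}}{4\varkappa}\Big)\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}e_a^{\mathrm t}\\ e_b^{\mathrm t}\end{pmatrix},\qquad\theta=\pm\varkappa\langle b^l,x\rangle,$$
where $\varkappa\in\mathbb N$. The two signs together contribute
$$\Big(2+\frac{(\gamma^l_{ab})^2}{8\varkappa^2}\Big)(e_ae_a^{\mathrm t}+e_be_b^{\mathrm t})\qquad\text{and}\qquad\gamma^l_{ab}b^l_i\,(e_ae_b^{\mathrm t}-e_be_a^{\mathrm t})$$
to the first and the second expressions in (2.7), respectively. So these blocks give the second identity. Choose $\varkappa$ so large that $|(\gamma^l_{ab})^2|_W\le8\varkappa^2$ for all indices.

Each remaining row will be a scalar function times a constant row. Such rows contribute nothing to the second identity. For $a<b$, take the two rows $(1\pm G_{ab}/4)(e_a\pm e_b)^{\mathrm t}$. They contribute $G_{ab}$ to the entries $(a,b)$ and $(b,a)$ of $F^{\mathrm t}F$. They also contribute $2+G_{ab}^2/8$ to the entries $(a,a)$ and $(b,b)$.

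It remains to produce a diagonal matrix with entries $c+g_a$. Here $g_a\in\mathcal R$ and $|g_a|_W\le c_0$, where $c_0$ depends only on $G$ and $d$. Put $c=c_0+1$. It suffices to write $c+g_a$ as a finite sum of squares of functions $g\in\mathcal R$ and to add the corresponding rows $g\,e_a^{\mathrm t}$.

In the smooth case, take $\sqrt{c+g_a}$. In the polynomial case, $c+g_a$ is a positive constant plus a finite sum of terms $\alpha(1+\cos\theta)$, where $\alpha>0$, $\theta=\langle b,x\rangle+\theta_0$ and $b\in\widetilde\Gamma$. Now use the identity $2(1+\cos\theta)=(1+\cos\theta)^2+\sin^2\theta$. $\square$

Apply Lemma 2.1 with $n=d+1$ to the matrices in (2.6). The matrix $F$ depends on $\tau$, but by (2.7) *its sup-norm is bounded independently of $\tau$*. Expanding $\|\nabla(Fv)\|^2$ and using (2.7), we rewrite (2.6) as
$$\mathfrak q+\tau\|\rho\|^2\equiv\|\nabla t\|^2+(\tau-c)\|\nabla v\|^2+\|\nabla(Fv)\|^2.\tag{2.8}$$

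**2.4. The form $\mathfrak a$.** Introduce one more unknown $u\in H^1_k$, with values in $\mathbb C^M$, and the residual
$$y=u-Fv .$$
We have
$$\|\nabla u\|^2=\|\nabla(Fv)\|^2+\|\nabla y\|^2-2\operatorname{Re}\Big(F\Delta v+2\sum_i(\partial_iF)\partial_iv+(\Delta F)v,\ y\Big),$$
where the last bracket is the pairing of $H^{-1}_k$ and $H^1_k$. Here we substitute (2.2) for $\Delta v$, and we substitute
$$\partial_iv=\big(p_i,\ (t_{ij}-(\partial_if)p_j)_j\big)+\nu_i,\qquad\nu_i:=\big(\rho^0_i,\ (-r_{ij})_j\big).$$
This gives
$$\|\nabla u\|^2\equiv\|\nabla(Fv)\|^2+\|\nabla y\|^2+\mathfrak c,\qquad \mathfrak c:=-2\operatorname{Re}\Big(F\mathcal L\rho+2\sum_i(\partial_iF)\nu_i,\ y\Big).\tag{2.9}$$

For $\tau\ge c+1$ and $\mu>0$, put
$$\mathfrak a[\Psi]=\mathfrak q[t,v]+\tau\|\rho\|^2+\|\nabla y\|^2+\mu\|y\|^2+\mathfrak c,\qquad \Psi=\big(t,\ \sqrt{\tau-c}\;v,\ u\big).\tag{2.10}$$
By (2.8) and (2.9), $\mathfrak a[\Psi]\equiv\|\nabla\Psi\|^2$. In other words,
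$$\mathfrak a[\Psi]=\|\nabla\Psi\|^2+(V\Psi,\Psi),\qquad\Psi\in H^1_k,$$
where $V$ is a symmetric matrix over $\mathcal R$ of size $N=d^2+d+1+M$, independent of $k$. We define $\mathcal H=-\Delta+V$. The parameters $\tau$ and $\mu$ are fixed in the next section.

## 3. Threshold estimates

**3.1. Completing the square.** In this subsection, the constants $C_1,C_2,C_3$ do not depend on $\tau$ or $\mu$. The symbol $C(\tau)$ denotes various constants that may depend on $\tau$ but not on $\mu$.

The operator $A^*A+I$ is an isomorphism of $H^1_k$ onto $H^{-1}_k$, with bounds uniform in $k$. Put
$$z_j=(A^*A+I)^{-1}(hp_j+U_j\varphi).$$
By (2.1),
$$\|z_j\|_1\le C_1\|\rho\|.\tag{3.1}$$
Since $h=A^*A+w$, we have
$$(A^*A+I)(p_j-z_j)=(1-w)p_j-U_j\varphi.\tag{3.2}$$
In particular, $p_j-z_j\in H^2_k$. Let $s\in H^1_k$ be the matrix with columns
$$s_j=t_j-A(p_j-z_j).\tag{3.3}$$
From (3.2) and $\mathcal CA=0$ it follows that
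$$A^*t_j+wp_j+U_j\varphi=A^*s_j+z_j,\qquad\mathcal Ct_j=\mathcal Cs_j,\qquad r_j=s_j-Az_j .$$
Let $Az$ be the matrix with columns $Az_j$. By (2.4),
$$\chi=\Pi^\perp s+\chi',\qquad\chi'=-\Pi^\perp Az+\tfrac12\rho^2+d^{-1}\rho^1I .$$

Substitute these relations into (2.5) and apply (1.1) to the columns $s_j$. We obtain
$$\mathfrak q=\mathfrak b[s]+2\operatorname{Re}(s,X_1)+\mathfrak r_1,$$
where $X_1$ is the matrix with columns $(1-w)Az_j-U_j\rho^0+\sigma\chi'_j$, and
$$\mathfrak r_1=\sum_j\Big(\|z_j\|^2+(wAz_j,Az_j)+2\operatorname{Re}(Az_j,U_j\rho^0)\Big)+\sigma\|\chi'\|^2 .$$
Both $X_1$ and $\mathfrak r_1$ depend only on $v$. By (3.1),
$$\|X_1\|\le C_2\|\rho\|,\qquad|\mathfrak r_1|\le C_2\|\rho\|^2.\tag{3.4}$$

Next, substitute $r=s-Az$ into the form $\mathfrak c$. This gives
$$\mathfrak c=2\operatorname{Re}(s,X_2)+\mathfrak r_2,$$
where $X_2$ is linear in $y$, and $\mathfrak r_2$ is a quadratic form in $(v,u)$. A derivative of $y$ appears only in the term $(F\mathcal L\rho,y)=(\rho,\mathcal L^*(F^{\mathrm t}y))$, where it is multiplied by the undifferentiated matrix $F$. Since the sup-norm of $F$ is bounded independently of $\tau$,
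$$\|X_2\|\le C(\tau)\|y\|,\qquad|\mathfrak r_2|\le\|\rho\|\big(2C_3\|\nabla y\|+C(\tau)\|y\|\big).\tag{3.5}$$

Put $X=X_1+X_2$ and $\tilde s=s+\mathcal B(k)^{-1}X\in H^1_k$. Then (2.10) becomes
$$\mathfrak a[\Psi]=\mathfrak b[\tilde s]+\mathfrak s[v,u],\tag{3.6}$$
$$\mathfrak s[v,u]=\tau\|\rho\|^2+\|\nabla y\|^2+\mu\|y\|^2+\mathfrak r_1+\mathfrak r_2-(\mathcal B(k)^{-1}X,X).$$
By (3.4), (3.5) and the bound $\|\mathcal B(k)^{-1}\|\le\beta^{-1}$,
$$\mathfrak s[v,u]\ge\big(\tau-C_2-C_3^2-2\beta^{-1}C_2^2-1\big)\|\rho\|^2+\big(\mu-C(\tau)\big)\|y\|^2 .$$
We fix first $\tau\ge c+1$ and then $\mu$ so large that
$$\mathfrak s[v,u]\ge\|\rho\|^2+\|y\|^2.\tag{3.7}$$
From now on, constants may depend on $\tau$ and $\mu$. The same estimates show that
$$\mathfrak s[v,Fv]\le C_4\|\rho\|^2.\tag{3.8}$$

The difference $\tilde s-t$ is a linear function of $(v,u)$. Hence $(\tilde s,v,u)$ can be used as independent linear coordinates on the domain of $\mathfrak a$.

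**3.2. Estimates for the band functions.** Let $\delta_1(k)\le\delta_2(k)\le\dots$ be the numbers $|E_l(k)|$ arranged in non-decreasing order. Let $\varphi_1,\varphi_2,\dots$ be the corresponding orthonormal eigenfunctions of $h(k)$.

*The negative bands.* If $v=0$, $u=0$ and $t\in\mathfrak N(k)$, then $\mathfrak a[\Psi]=\mathfrak b[t]\le-\beta\|\Psi\|^2$. So $\Lambda_m(k)\le-\beta$ if $m\ge1$.

*The upper bound.* Consider the $(m+j)$-dimensional subspace given by
$$\tilde s\in\mathfrak N(k),\qquad\varphi\in\operatorname{span}\{\varphi_1,\dots,\varphi_j\},\qquad p=\nabla\varphi,\qquad u=Fv .$$
On this subspace $\|\rho\|=\|h\varphi\|\le\delta_j(k)\|\varphi\|\le\delta_j(k)\|\Psi\|$. By (3.6), (3.8) and the min–max principle,
$$\Lambda_{m+j}(k)\le C_4\delta_j(k)^2.$$

*The lower bound.* Consider the subspace given by
$$\tilde s\perp\mathfrak N(k),\qquad\varphi\perp\varphi_1,\dots,\varphi_{j-1}.$$
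Its codimension in the form domain is $m+j-1$. By (3.6) and (3.7), on this subspace
$$\mathfrak a[\Psi]\ge\beta\|\tilde s\|^2+\|\rho\|^2+\|y\|^2.\tag{3.9}$$

By (2.1), $\|h\varphi\|_{-1}\le C\|\rho\|$, so $\|\varphi\|_1\le C(\|\rho\|+\|\varphi\|)$. The relation $p=\nabla\varphi-\rho^0$ and (2.3) give the same bound for $\|p\|_1$. Since
$$t=\tilde s-\mathcal B(k)^{-1}X+A(p-z),\qquad u=y+Fv,$$
estimates (3.1), (3.4), (3.5) and (3.9) imply that
$$\|\Psi\|^2\le C\big(\mathfrak a[\Psi]+\|\varphi\|^2\big).\tag{3.10}$$

Put $L=1+\sup|U|$. The square of the norm in $H_k^{-1}$ is equivalent to the quadratic form of $(h(k)+L)^{-1}$. For $E+L>0$ we have $E^2/(E+L)\ge\min\{E^2,1\}/(1+L)$. Expanding $\varphi$ in the eigenfunctions $\varphi_j,\varphi_{j+1},\dots$, we get
$$\min\{\delta_j(k)^2,1\}\,\|\varphi\|^2\le C\|h\varphi\|_{-1}^2\le C\,\mathfrak a[\Psi].$$
Together with (3.10), this gives $\min\{\delta_j(k)^2,1\}\|\Psi\|^2\le C\,\mathfrak a[\Psi]$. By the min–max principle, we have proved the following result.

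**Theorem 3.1.** *Let $U,f\in\mathcal R$, and let Condition 1.1 be satisfied. Then the operator $\mathcal H=-\Delta+V$ constructed above has a symmetric potential with entries in $\mathcal R$. For all $k\in\mathbb T^d$, we have $\Lambda_l(k)\le-\beta$ for $l\le m$, and*
$$C^{-1}\min\{\delta_j(k)^2,1\}\le\Lambda_{m+j}(k)\le C\,\delta_j(k)^2,\qquad j\in\mathbb N.\tag{3.11}$$
*If $\mathcal B^\circ$ is positive definite, then $m=0$.*

## 4. Choice of the function $f$

**4.1. Raising the bottom of the spectrum of $\mathcal B^\circ$.**

**Lemma 4.1.** *Let $d=2$. There is $f\in\mathcal R$ such that $\mathcal B^\circ=-\Delta+\overline U$.*

*Proof.* The anticommutator of two symmetric traceless $(2\times2)$-matrices is a multiple of $I$. Hence the traceless part of $f''$ does not contribute to $\Pi f''\Pi$, and $2\Pi f''\Pi=\Delta f$ on $\mathbb S$. It remains to solve the equation $\Delta f=\overline U-U$ in $\mathcal R$. $\square$

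**Lemma 4.2.** *Let $d\ge2$, and let $U_1,\dots,U_d$ be linearly independent. There is $f\in\mathcal R$ such that $\inf\operatorname{spec}\mathcal B^\circ>\lambda_0:=\inf\operatorname{spec}h$.*

*Proof.* Let $\omega$ be a positive periodic solution of $h\omega=\lambda_0\omega$. If $\langle\xi,\nabla\omega\rangle=0$ identically for some $\xi\in\mathbb R^d$, then the same is true for $U=\lambda_0+\Delta\omega/\omega$, and so $\xi=0$. Thus, for $f_1=-\omega^2$, the matrix
$$Q:=\int_\Omega\omega^2f_1''\,dx=\int_\Omega\nabla(\omega^2)\,\nabla(\omega^2)^{\mathrm t}\,dx$$
is positive definite. Replace $f_1$ by a real trigonometric polynomial so close to it in $C^2$ that $Q=\int_\Omega\omega^2f_1''\,dx$ remains positive definite.

We claim that, for some $\varepsilon>0$, the spectrum of $h+2\varepsilon f_1''$ in $L_2(\mathbb R^d;\mathbb C^d)$ lies strictly above $\lambda_0$. Suppose not. By the ground state representation, there are $\varepsilon_n\downarrow0$, $k_n\in\mathbb T^d$ and $a_n\in H^1_{k_n}$ with $\|a_n\|=1$ such that
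$$\int_\Omega\omega^2|\nabla(a_n/\omega)|^2dx+2\varepsilon_n(f_1''a_n,a_n)\le0 .$$
Then $(f_1''a_n,a_n)\le0$, and the integral tends to zero. By the Poincaré inequality in $\Omega$, a subsequence of $a_n$ converges in $L_2(\Omega)$ to $\omega\xi$ with $0\ne\xi\in\mathbb C^d$. Hence $\langle Q\xi,\xi\rangle\le0$, a contradiction.

Take $f=\varepsilon f_1$. The operator $\mathcal B^\circ$ is the compression of $d$ copies of $h+2f''$ to $\mathbb S$-valued functions, so its spectrum also lies strictly above $\lambda_0$. $\square$

**4.2. Opening a gap in the spectrum of $\mathcal B^\circ$.**

**Lemma 4.3.** *For every $d\ge2$ and every $U\in\mathcal R$, there is a real trigonometric polynomial $f$ for which Condition 1.1 is satisfied.*

*Proof.* *Step 1: one scatterer.* Fix a real smooth radial function $g$ supported in the open unit ball and equal to $|x|^2$ near the origin. Put $q=2\Pi g''\Pi$. Then $\int q\,dx=0$, and $q=4$ near the origin. We show that there is $\alpha\in\mathbb R$ for which the problem
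$$-\Delta T+\alpha qT=0\ \text{ in }\mathbb R^d,\qquad\operatorname{Re}\int_{|x|=R}\langle\partial_rT,T\rangle\,dS\le0\ \text{ for all }R\ge1\tag{4.1}$$
has no bounded solution $T:\mathbb R^d\to\mathbb S$ other than zero. Here $\partial_r$ is the radial derivative. Any solution is harmonic outside the unit ball.

Let $d=2$. A bounded solution satisfies $\nabla T=O(|x|^{-2})$. If $T$ and $T'$ are bounded solutions with parameters $\alpha\ne\alpha'$, then
$$\int\langle\nabla T,\nabla T'\rangle\,dx=-\alpha\int\langle qT,T'\rangle\,dx=-\alpha'\int\langle qT,T'\rangle\,dx .$$
So $\nabla T\perp\nabla T'$ in $L_2(\mathbb R^2)$. Moreover, $\nabla T\ne0$ if $T\ne0$ and $\alpha\ne0$. By separability, all but countably many $\alpha$ have the required property.

Let $d\ge3$. Let $\mathcal D$ be the completion of $C_0^\infty(\mathbb R^d;\mathbb S)$ in the norm $\|\nabla T\|_{L_2(\mathbb R^d)}$. The form $\int\langle qT,T\rangle dx$ defines a compact selfadjoint operator $\mathcal K$ in $\mathcal D$. For $S\in\mathbb S$, put $g_S=\mathcal K(\zeta S)$, where $\zeta\in C_0^\infty$ is radial and equals $1$ on the unit ball.

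A bounded solution has the form $T=S+T_1$, where $S\in\mathbb S$, $T_1=O(|x|^{2-d})$ and $\nabla T_1=O(|x|^{1-d})$. Then $T_1\in\mathcal D$ and $(I+\alpha\mathcal K)T_1=-\alpha g_S$. Suppose that $I+\alpha\mathcal K$ is invertible. By Green's formula and the relation $\int q\,dx=0$,
$$\lim_{R\to\infty}\int_{|x|=R}\langle\partial_rT,T\rangle\,dS=\int\big(|\nabla T|^2+\alpha\langle qT,T\rangle\big)dx=-\alpha^2\big((I+\alpha\mathcal K)^{-1}g_S,g_S\big)_{\mathcal D}.$$
Since $g$ is radial, the right-hand side is a Hermitian form in $S$ that is invariant under $S\mapsto OSO^{\mathrm t}$, $O\in O(d)$. This representation is irreducible, so the form equals $a(\alpha)|S|^2$ for a real number $a(\alpha)$.

Fix $S\ne0$. The vector $g_S$ is nonzero and lies in the range of $\mathcal K$. Hence it has a nonzero component in the eigenspace of some isolated eigenvalue $\kappa\ne0$. It follows that $a(\alpha)\to+\infty$ as $1+\alpha\kappa\uparrow0$. Choose $\alpha$ such that $I+\alpha\mathcal K$ is invertible and $a(\alpha)>0$. Then (4.1) forces $S=0$, and therefore $T_1=0$.

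*Step 2: a periodic array.* For small $\delta>0$, put
$$f_\delta(x)=\alpha\sum_{a\in\Gamma}g\big((x-a)/\delta\big).$$
We claim that $0\notin\operatorname{spec}(-\Delta+2\Pi f_\delta''\Pi)$ for all sufficiently small $\delta$. Suppose not. Then, along a sequence $\delta\to0$, there are smooth Bloch solutions $T_\delta$ at zero energy with $\max|T_\delta|=1$.

The function $|T_\delta|^2$ is defined on the torus $\mathbb R^d/\Gamma$ and is subharmonic outside the ball $|x|\le\delta$. So it attains its maximum in this ball. For fixed $R\ge1$ and small $\delta$, Green's formula on the complement of the ball $|x|<R\delta$ in the torus gives
$$\operatorname{Re}\int_{|x|=R\delta}\langle\partial_rT_\delta,T_\delta\rangle\,dS\le0 .$$
By interior elliptic estimates, a subsequence of $T_\delta(\delta x)$ converges in $C^1_{\rm loc}(\mathbb R^d)$. The limit is a bounded solution of (4.1) with $\max_{|x|\le1}|T|=1$. This contradicts Step 1.

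*Step 3: scaling.* Fix such a $\delta$. Choose a real trigonometric polynomial $f_0$ so close to $f_\delta$ in $C^2$ that
$$\beta_0:=\operatorname{dist}\big(0,\operatorname{spec}(-\Delta+2\Pi f_0''\Pi)\big)>0.$$
Put $f(x)=f_0(Lx)$ with $L\in\mathbb N$. The spectrum of $-\Delta+2\Pi f''\Pi$ is at distance $L^2\beta_0$ from zero. So Condition 1.1 holds once $L^2\beta_0>\sup|U|$. $\square$

## 5. Main results of the paper

**5.1. Realization of Fermi surfaces.** Let $d\ge2$, and let $\Gamma$ be any lattice. For $\lambda\in\mathbb R$, we now denote by $\delta_j(k)$ the numbers $|E_l(k)-\lambda|$ arranged in non-decreasing order.

**Theorem 5.1.** *Let $U\in\mathcal R$ and $\lambda\in\operatorname{spec}h$. There is a symmetric matrix $V$ with entries in $\mathcal R$ such that the band functions of $\mathcal H=-\Delta+V$ have the following properties. For some $m\ge0$, the first $m$ of them are strictly negative, and the others satisfy (3.11). In particular, $0$ is the right endpoint of a spectral gap of $\mathcal H$ (semi-infinite if $m=0$), and*
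$$\dim\operatorname{Ker}\mathcal H(k)=\dim\operatorname{Ker}(h(k)-\lambda),\qquad k\in\mathbb T^d .$$

*Proof.* Replace $U$ by $U-\lambda$, choose $f$ by Lemma 4.3, and apply Theorem 3.1. By (3.11), $\Lambda_{m+j}(k)=0$ if and only if $\delta_j(k)=0$. $\square$

**Theorem 5.2.** *In Theorem 5.1 one can take $m=0$, that is, $\inf\operatorname{spec}\mathcal H=0$, in each of the following cases:*

(a) *$d=2$ and $\lambda<\overline U$;*

(b) *$d\ge2$, the functions $\partial_1U,\dots,\partial_dU$ are linearly independent, and $\lambda<\lambda_*$, where $\lambda_*>\inf\operatorname{spec}h$ depends only on $U$.*

*Proof.* Choose $f$ by Lemma 4.1 in case (a) and by Lemma 4.2 in case (b). In case (b), put $\lambda_*=\inf\operatorname{spec}\mathcal B^\circ$. After $U$ is replaced by $U-\lambda$, operator (1.2) becomes positive definite. Now apply Theorem 3.1. $\square$

**Corollary 5.3.** *For every $d\ge2$ and every lattice $\Gamma$, there are a real symmetric matrix trigonometric polynomial $V$ and a closed strictly convex analytic hypersurface $\Sigma\subset\mathbb T^d$ such that*
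$$C^{-1}\operatorname{dist}(k,\Sigma)^2\le\Lambda_1(k)\le C\operatorname{dist}(k,\Sigma)^2,\qquad\Lambda_2(k)\ge C^{-1},\qquad k\in\mathbb T^d.\tag{5.1}$$

*Proof.* Take $U=\sum_l\cos\langle b^l,x\rangle$. Its first derivatives are linearly independent. The function $E_1$ attains its minimum $\lambda_0$ only at $k=0$. There it is a simple eigenvalue, is analytic, and has a positive definite Hessian [KiS].

Choose $\lambda\in(\lambda_0,\lambda_*)$ close to $\lambda_0$. Then $\min E_2>\lambda$, and $\Sigma=\{E_1=\lambda\}$ is a closed strictly convex analytic hypersurface on which $\nabla E_1\ne0$. Hence $\delta_1(k)$ is comparable to $\operatorname{dist}(k,\Sigma)$, and $\delta_2(k)\ge\min E_2-\lambda$. It remains to apply Theorem 5.2(b). $\square$

**5.2. The criterion in dimension two.** The condition in Theorem 5.2(a) cannot be relaxed.

**Theorem 5.4.** *Let $d=2$ and $U\in\mathcal R$. Suppose that $\mathcal F(h,\lambda)$ is infinite. Then the following statements are equivalent:*

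(i) *$\lambda<\overline U$;*

(ii) *$\mathcal F(\mathcal H,0)=\mathcal F(h,\lambda)$ for some operator $\mathcal H\ge0$ of the form (0.1) with a symmetric potential over $\mathcal R$;*

(iii) *$\mathcal F(\mathcal H,0)\cap\mathcal F(h,\lambda)$ is infinite for some operator $\mathcal H\ge0$ of the form (0.1) with a bounded Hermitian potential.*

*Proof.* By Theorem 5.2(a), (i) implies (ii). Clearly, (ii) implies (iii). Assume (iii). We may take $\lambda=0$, and we must show that $\overline U>0$.

*Step 1: reduction to $\overline V>0$.* Testing $\mathcal H(0)\ge0$ on constant vectors gives $\overline V\ge0$. If $\overline Vc=0$, then the form of $\mathcal H(0)$ vanishes on the constant $c$. So $\mathcal H(0)c=0$, that is, $V(x)c=0$ a.e. Thus $\mathcal H$ acts as $-\Delta$ on functions with values in $\operatorname{Ker}\overline V$, and this part contributes only $k=0$ to $\mathcal F(\mathcal H,0)$. Removing it, we may assume that $\overline V>0$.

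*Step 2: a complex curve.* For $k=\xi+i\eta\in\mathbb C^2$, consider the operators $(D+k)^2+V$ and $(D+k)^2+U$ on periodic functions. Here the square of a vector is the sum of the squares of its components. These are holomorphic families of Fredholm operators of index zero. So the set $Z$ of those $k$ for which both operators have nontrivial kernels is a closed analytic subset of $\mathbb C^2/\widetilde\Gamma\cong(\mathbb C\setminus\{0\})^2$.

By (iii), $Z$ has a non-isolated point. Let $Z_0$ be the connected component of $Z$ containing this point. Compact analytic subsets of $\mathbb C^2$ are finite, so $\eta$ is unbounded on $Z_0$.

*Step 3: non-resonant points.* Let $\eta^\perp$ be the rotation of $\eta$ by $\pi/2$. For $b\in\widetilde\Gamma$, we have
$$|(k+b)^2|=|\xi+b+\eta^\perp|\,|\xi+b-\eta^\perp|.\tag{5.2}$$
Let $8r_0$ be the length of the shortest nonzero vector of $\widetilde\Gamma$. The closed discs of radius $2r_0$ centered at the points of $\widetilde\Gamma$ are disjoint, while the image of $Z_0$ under $k\mapsto2\eta^\perp$ is connected and unbounded. Hence there is a sequence of points of $Z_0$ with
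$$|\eta|\to\infty,\qquad\operatorname{dist}(2\eta^\perp,\widetilde\Gamma)\ge2r_0 .$$
For each of them, one of the points $\xi\pm\eta^\perp$ is at distance at least $r_0$ from $\widetilde\Gamma$. Choose the representative $k\in\mathbb C^2$ so that $0$ is a nearest lattice point to the other one. Then, for $b\ne0$, both factors in (5.2) are at least $r_0$, and one of them is at least $|\eta|$. Therefore,
$$|(k+b)^2|\ge r_0|\eta|,\qquad0\ne b\in\widetilde\Gamma.\tag{5.3}$$

*Step 4: passage to the limit.* Let $((D+k)^2+V)\psi=0$ with $\|\psi\|=1$. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is constant and $\psi_1$ has zero mean. By (5.3), $\|\psi_1\|=O(|\eta|^{-1})$. Averaging the equation over $\Omega$, we get $(k^2+\overline V)\psi_0=O(|\eta|^{-1})$. Hence $\operatorname{dist}(-k^2,\operatorname{spec}\overline V)\to0$ along our sequence.

The same argument applied to $U$ gives $-k^2\to\overline U$. Thus $\overline U$ is an eigenvalue of $\overline V$, and so $\overline U>0$. $\square$

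**5.3. Threshold effects.** For a function $\Phi$, we write $\Phi^\varepsilon(x)=\Phi(x/\varepsilon)$. Put $\mathcal H_\varepsilon=-\Delta+\varepsilon^{-2}V^\varepsilon$.

**Theorem 5.5.** *Let $\mathcal H$ be the operator of Corollary 5.3.*

(a) *For small $E>0$, the integrated density of states of $\mathcal H$ lies between $C^{-1}E^{1/2}$ and $CE^{1/2}$.*

(b) *The space of bounded solutions of $\mathcal H\Psi=0$ is infinite-dimensional.*

(c) *If $W\ge0$ is a nonzero continuous function with compact support, then $\mathcal H-W$ has infinitely many negative eigenvalues.*

(d) *Let $\Phi$ be a bounded $(N\times n)$-matrix-valued function whose columns have quasimomenta $k_1,\dots,k_n$. Let $R(\xi)$ be a bounded $(n\times n)$-matrix-valued function that tends to zero as $|\xi|\to\infty$, for instance the symbol of the resolvent of an elliptic system with constant coefficients. Then*
$$\liminf_{\varepsilon\to0}\big\|(\mathcal H_\varepsilon+I)^{-1}-\Phi^\varepsilon R(D)(\Phi^\varepsilon)^*\big\|_{L_2(\mathbb R^d)\to L_2(\mathbb R^d)}\ge1 .$$

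*Proof.* (a) For small $E$, the integrated density of states equals $(2\pi)^{-d}|\{k:\Lambda_1(k)\le E\}|$. Now use (5.1).

(b) Near $\Sigma$, the eigenvalue $\Lambda_1(k)$ is simple. Let $\psi(\cdot,k)\in H^2_k$ be a normalized eigenfunction, chosen locally to be continuous in $k$ with values in $L_2(\Omega)$. For $k\in\Sigma$ these functions are bounded solutions. They are linearly independent because their quasimomenta are distinct.

(c) We adapt the variational argument of [BGP]; see also [Z]. Take any number of distinct points $k^1,\dots,k^n\in\Sigma$, and put
$$O_l=\{k:\ |k-k^l|<\varepsilon,\ \operatorname{dist}(k,\Sigma)<\varepsilon^d\},\qquad u_l=|O_l|^{-1}\int_{O_l}\psi(\cdot,k)\,dk .$$
We have $|O_l|\ge C^{-1}\varepsilon^{2d-1}$. By (5.1),
$$(\mathcal Hu_l,u_l)_{L_2(\mathbb R^d)}\le C\varepsilon^{2d}|O_l|^{-1}\le C\varepsilon .$$
Also, $u_l\to\psi(\cdot,k^l)$ in $L_{2,\rm loc}$ as $\varepsilon\to0$. Since $\mathcal H\ge0$, the matrix of the form of $\mathcal H-W$ on $u_1,\dots,u_n$ converges to the matrix with entries
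$$-\int W\,\langle\psi(x,k^l),\psi(x,k^{l'})\rangle\,dx.$$
The functions $\psi(\cdot,k^l)$ are linearly independent, and they are real-analytic because $V$ is. So the limit matrix is negative definite. The essential spectrum of $\mathcal H-W$ lies in $[0,\infty)$, so $\mathcal H-W$ has at least $n$ negative eigenvalues.

(d) By scaling, the norm in question equals the norm of
$$\varepsilon^2(\mathcal H+\varepsilon^2I)^{-1}-\Phi R(D/\varepsilon)\Phi^*.$$
Choose $k^\circ\in\Sigma\setminus\{k_1,\dots,k_n\}$, and put $u=\int_{|k-k^\circ|<\varepsilon^2}\psi(\cdot,k)\,dk$. By (5.1), the first operator maps $u$ to a function of norm at least $(1+C\varepsilon^2)^{-1}\|u\|_{L_2(\mathbb R^d)}$.

The Fourier transform of the $l$th component of $\Phi^*u$ is supported within distance $\varepsilon^2$ of $k^\circ-k_l+\widetilde\Gamma$. This set stays away from the origin. So the second operator maps $u$ to a function of norm $o(1)\|u\|_{L_2(\mathbb R^d)}$. $\square$

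**Remark 5.6.** Let $d=2$, $U=0$, and let $\lambda>0$ be small. By Theorem 5.4, the set of minima of $\Lambda_1$ never contains an arc of the circle $|k|^2=\lambda$. By Theorem 5.1, this circle is exactly the set where the edge of an internal gap is attained, for a suitable trigonometric polynomial $V$.

**Remark 5.7.** The dimension $d-1$ in Corollary 5.3 is the largest possible, since Thomas' proof of the absence of flat bands [Th] applies to bounded matrix potentials. If $V$ is only required to be smooth, then counting the rows in Lemma 2.1 gives $N=2d^3+4d^2+3d+2$, independently of $U$ and $\lambda$.
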